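\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sq}{\mathfrak{sq}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix} #1 \end{smallmatrix}\right]}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Lie superalgebra of transpositions and the Klein four-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Drupieski and Kujawa's description of the Lie superalgebra generated by the transpositions in the group algebra of the symmetric group. The argument works in every characteristic other than $2$, and it extends to the Weyl groups of type $E$.
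\end{abstract}

\maketitle

\section{Introduction}

\subsection{The question of WunderNatur}

The parity of permutations grades the group algebra $\C S_n$ by $\Z/2\Z$, and the bracket
\[
[x,y] = xy - (-1)^{\ol{x}\cdot\ol{y}}yx
\]
then turns it into a Lie superalgebra. In August 2022 the MathOverflow user WunderNatur asked which subalgebra the transpositions generate under this bracket \cite{WN}. Drupieski and Kujawa found the answer in \cite{DK1} and gave a second proof in \cite{DK2}. Both proofs go through the simple modules of the group. Here we obtain the answer by a direct calculation in the group algebra.

\subsection{Main results and methods}

Let $n \geq 2$. Denote by $\g_n$ the Lie superalgebra generated by the transpositions, by $T_n$ their sum, and by $\fD(\C S_n)$ the span of all brackets in $\C S_n$. The main theorem of \cite{DK1} is the equality
\begin{equation} \label{eq:main}
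\g_n = \fD(\C S_n) + \C T_n.
\end{equation}
We prove it as Theorem~\ref{thm:main}. With $T_n$ replaced by a single transposition, the theorem holds over any field of characteristic different from $2$. Corollary~\ref{cor:blocks} translates \eqref{eq:main} into the language of matrix superalgebras.

The proof starts from the identity $[s,t] = 2st$ for commuting transpositions $s$ and $t$. For $n \geq 4$, it shows that $\g_n$ contains the Klein four-group in $S_4$, and hence the four primitive idempotents of that subgroup's group algebra. Between the off-diagonal Peirce components for these idempotents, many brackets are just associative products. Using this, we show for a suitable one of the idempotents, $e$, that
\[
(1-e)\,\C S_n\, e \subseteq \g_n \qquad \text{and} \qquad e\,\C S_n\,(1-e) \subseteq \g_n.
\]
It follows formally that $\g_n$ contains every bracket with one entry in the ideal generated by $e$. Modulo this ideal, $\C S_n$ is spanned by $S_3$, where the theorem is evident.

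There is no induction on $n$ and no machine computation, and the only representations needed for \eqref{eq:main} are the four characters of the Klein four-group. The argument also proves the analogue of \eqref{eq:main} for the Weyl groups of types $E_6$, $E_7$, and $E_8$ (Theorem~\ref{thm:coxeter}), which was left open in \cite[\S1.4]{DK2}.

\subsection{The results of Marin, Drupieski, and Kujawa}

For the ordinary commutator, the corresponding problem was solved by Marin \cite{Marin}. Commuting transpositions then have bracket zero, and the resulting Lie algebra is much smaller than $\g_n$.

The proof of \eqref{eq:main} in \cite{DK1} is an induction on $n$, with base cases $n \leq 5$ checked in GAP. It computes the image of $\g_n$ on each simple supermodule in Gelfand--Zeitlin bases, and then shows that these images are independent of one another. The proof in \cite{DK2}, the simplest earlier one that we know, is considerably streamlined and also covers types $B$ and $D$. It is again an induction on the rank. It relies on the reductivity of the even part of $\g_n$, branching rules for the even subgroups, dimension constraints on simple complex Lie algebras, and some case-by-case verification. The fact that $\g_n$ contains the identity and the double transpositions is already used in \cite{DK1}, although not to produce idempotents.

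Our tools come from the Lie theory of associative rings. Recovering an associative product from brackets of root spaces is the idea behind the coordinatization of root-graded Lie algebras by Berman and Moody \cite{BM}; see Mart\'inez and Zelmanov \cite{MZ} for a super version. The subalgebra $\{a : [a,R] \subseteq \g\}$ in Lemma~\ref{lem:herstein} is a device of Herstein \cite[Chapter 1]{Herstein}, and off-diagonal Peirce components are used to generate $[R,R]$ in \cite{AAJZ}. We prove the few facts of this kind that we need.

\section{Preliminaries}

\subsection{Conventions}

We work over a field $\kk$ of characteristic different from $2$. A superalgebra is an associative unital $\kk$-algebra $R$ graded by $\Z/2\Z$, and $\ol{x}$ is the degree of a homogeneous element $x$. A Lie subsuperalgebra of $R$ is a graded subspace closed under the bracket above. For subspaces $U$ and $V$ of $R$, the symbols $UV$ and $[U,V]$ stand for the linear spans of the products and of the brackets, and $\fD(R) = [R,R]$.

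\subsection{Idempotents and Lie subsuperalgebras}

In this section $R$ is any superalgebra and $\g$ is a Lie subsuperalgebra of $R$.

\begin{lemma} \label{lem:peirce}
Suppose that $\g$ contains pairwise orthogonal even idempotents $e_0,\ldots,e_r$. For $i \neq j$, put $\g_{i,j} = e_i \g e_j$.
\begin{enumerate}
\item $\g_{i,j} \subseteq \g$.
\item If $i$, $j$, and $k$ are distinct, then $\g_{i,j}\,\g_{j,k} \subseteq \g_{i,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x \in \g$, both $y = -[e_i,[e_j,x]] = e_ixe_j + e_jxe_i$ and $[e_i,y] = e_ixe_j - e_jxe_i$ belong to $\g$. Adding them gives (1). If $x \in \g_{i,j}$ and $y \in \g_{j,k}$, then $yx = 0$ because $k \neq i$. Thus $xy = [x,y] \in \g$, and $xy = e_i(xy)e_k \in \g_{i,k}$.
\end{proof}

\begin{lemma} \label{lem:herstein}
Let $e \in R$ be an even idempotent. Suppose that $\g$ contains $X = (1-e)Re$ and $Y = eR(1-e)$, and that $eRe = YX$. Then $[ReR,R] \subseteq \g$.
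\end{lemma}

\begin{proof}
The graded subspace $I = \{a \in R : [a,R] \subseteq \g\}$ is closed under multiplication, because
\[
[ab,c] = [a,bc] + (-1)^{\ol{a}(\ol{b}+\ol{c})}[b,ca]
\]
for homogeneous $a,b,c \in R$. Write $R = X + Y + Z$, where $Z = eRe + (1-e)R(1-e)$. Then $[X+Y,X+Y] \subseteq \g$ and $[X+Y,Z] \subseteq X+Y \subseteq \g$, so $I$ contains $X$ and $Y$. It therefore contains $Re = X + YX$ and $eR = Y + YX$, and hence their product $ReR$.
\end{proof}

\subsection{The Klein four-group} \label{subsec:klein}

Let $s_m$ be the transposition $(m,m+1)$. The Klein four-group in $S_4$ consists of the identity and
\[
v_1 = (1,3)(2,4), \qquad v_2 = (1,4)(2,3), \qquad v_3 = (1,2)(3,4).
\]
Its four characters give pairwise orthogonal even idempotents with sum $1$:
\begin{align*}
e_0 &= \tfrac14(1+v_1+v_2+v_3), & e_1 &= \tfrac14(1+v_1-v_2-v_3), \\
e_2 &= \tfrac14(1-v_1+v_2-v_3), & e_3 &= \tfrac14(1-v_1-v_2+v_3).
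\end{align*}
Conjugation by $s_1$ exchanges $v_1$ and $v_2$, and conjugation by $s_2$ exchanges $v_1$ and $v_3$. We record that
\begin{equation} \label{eq:klein}
s_1e_1s_1 = e_2, \qquad s_2e_1s_2 = e_3, \qquad e_1+e_2 = \tfrac12(1-s_1s_3).
\end{equation}

\section{The Lie superalgebra generated by transpositions}

\subsection{The setup}

Fix $n \geq 2$, put $R = \kk S_n$, and let $\g = \g_n$ be the Lie subsuperalgebra of $R$ generated by the transpositions. Let $\iota$ be the linear antiautomorphism of $R$ that inverts each permutation.

\begin{lemma} \label{lem:setup}
The following statements hold.
\begin{enumerate}
\item Every transposition is congruent to $s_1$ modulo $\fD(R)$, and $\g \subseteq \fD(R) + \kk s_1$.
\item If $s$ and $t$ are commuting transpositions, possibly equal, then $st \in \g$.
\item $\iota(\g) = \g$.
\item If $n \leq 3$, then $\fD(R) \subseteq \g$.
\end{enumerate}
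\end{lemma}

\begin{proof}
Write a given transposition as $t = \sigma s_1 \sigma^{-1}$. Replacing $\sigma$ by $\sigma s_1$ if necessary, we may take $\sigma$ to be even, and then $t - s_1 = [\sigma, s_1\sigma^{-1}]$. So the Lie subsuperalgebra $\fD(R) + \kk s_1$ contains all transpositions, which proves (1). Part (2) is the identity $[s,t] = 2st$. Part (3) holds because $\iota$ fixes the transpositions and $\iota([x,y]) = [\iota(y),\iota(x)]$.

For (4), let $\sigma,\tau \in S_n$ with $n \leq 3$. If both are even, they commute and $[\sigma,\tau] = 0$. If both are odd, they are transpositions and $[\sigma,\tau] \in \g$. In the remaining case $\sigma\tau$ and $\tau\sigma$ are transpositions, and again $[\sigma,\tau] \in \g$.
\end{proof}

\subsection{Peirce components of \texorpdfstring{$\g_n$}{gn}} \label{subsec:components}

Assume in this section that $n \geq 4$. By Lemma~\ref{lem:setup}(2), $\g$ contains $1,v_1,v_2,v_3$, and hence the idempotents $e_0,e_1,e_2,e_3$. Thus Lemma~\ref{lem:peirce} applies. Put $e = e_1$ and
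\[
X = (1-e)\g e = \g_{0,1} + \g_{2,1} + \g_{3,1}, \qquad Y = e\g(1-e) = \g_{1,0} + \g_{1,2} + \g_{1,3}.
\]
These are graded subspaces of $\g$. For $k \in \{2,3\}$, put $u_k = es_{k-1}$ and $w_k = s_{k-1}e$. By \eqref{eq:klein} we have $u_k = es_{k-1}e_k$ and $w_k = e_ks_{k-1}e$, so
\begin{equation} \label{eq:units}
u_k \in \g_{1,k}, \qquad w_k \in \g_{k,1}, \qquad u_kw_k = e.
\end{equation}

\begin{lemma} \label{lem:triple}
$XYX \subseteq X$.
\end{lemma}

\begin{proof}
By orthogonality of the idempotents, it is enough to consider a product $xyz$ with $x \in \g_{i,1}$, $y \in \g_{1,j}$, and $z \in \g_{j,1}$, where $i,j \neq 1$. We apply Lemma~\ref{lem:peirce}(2) repeatedly. If $i \neq j$, then $xy \in \g_{i,j}$, and so $xyz \in \g_{i,1}$. If $i = j$, choose $k \in \{2,3\}$ different from $i$. Then $xu_k \in \g_{i,k}$ and $w_ky \in \g_{k,i}$, so $w_kyz \in \g_{k,1}$, and
\[
xyz = (xu_k)(w_kyz) \in \g_{i,k}\,\g_{k,1} \subseteq \g_{i,1}. \qedhere
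\]
\end{proof}

\begin{proposition} \label{prop:key}
We have $X = (1-e)Re$, $Y = eR(1-e)$, and $YX = eRe$.
\end{proposition}

\begin{proof}
The subspace $M = X + YX$ of $Re$ contains $e = u_2w_2$. We show that it is a left ideal, by checking that $tM \subseteq M$ for each $t \in \{s_1,\ldots,s_{n-1}\}$.

We first claim that $ete \in YX$. If $t = s_2$, then $ete = u_3e = 0$. Otherwise $t$ commutes with $s_1$, so $ts_1 \in \g$ by Lemma~\ref{lem:setup}(2), and
\[
ete = e(ts_1)w_2 = \big(e(ts_1)e_2\big)w_2 \in \g_{1,2}\,\g_{2,1} \subseteq YX.
\]

The claim gives $te = (1-e)te + ete \in M$. By Lemma~\ref{lem:triple}, $M \cdot YX \subseteq M$, and therefore
\[
t \cdot YX = te \cdot YX \subseteq M.
\]
Next let $x \in X$ be homogeneous. Since $x = (1-e)xe$ and $tx = [t,x] + (-1)^{\ol{x}}xt$, we have
\begin{align*}
etx &= \big(et(1-e)\big)x \in YX, \\
(1-e)tx &= (1-e)[t,x]e + (-1)^{\ol{x}}\,x(ete) \in X + XYX = X.
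\end{align*}
Hence $tx \in M$. This proves that $M$ is a left ideal, so $M = Re$.

Multiplying the equality $Re = X + YX$ on the left by $1-e$ and by $e$ gives $(1-e)Re = X$ and $eRe = YX$. Finally, $\iota$ fixes $e$ and preserves $\g$, so $Y = \iota(X) = eR(1-e)$.
\end{proof}

\subsection{Structure of \texorpdfstring{$\g_n$}{gn}}

We can now prove the main result.

\begin{theorem} \label{thm:main}
For every $n \geq 2$, one has $\g_n = \fD(\kk S_n) + \kk s_1$. If $\binom{n}{2} \neq 0$ in $\kk$, and in particular if $\kk = \C$, then
\[
\g_n = \fD(\kk S_n) + \kk T_n.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:setup}(1), $T_n \equiv \binom{n}{2}s_1$ modulo $\fD(R)$, so the second assertion follows from the first. By parts (1) and (4) of the same lemma, it remains only to show that $\fD(R) \subseteq \g$ when $n \geq 4$.

Let $J = ReR$, a graded ideal of $R$. Proposition~\ref{prop:key} and Lemma~\ref{lem:herstein} give $[J,R] \subseteq \g$. By \eqref{eq:klein}, $J$ contains
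\[
2s_1(e + s_1es_1) = s_1 - s_3.
\]
Conjugating, we see that any two disjoint transpositions are congruent modulo $J$. In particular $s_m \equiv s_1$ for all $m \geq 3$. Thus $R/J$ is generated by the images of $s_1$ and $s_2$, which means that $R = J + \kk S_3$. Consequently
\[
\fD(R) = [J,R] + \fD(\kk S_3) \subseteq \g + \g_3 = \g,
\]
where the inclusion uses Lemma~\ref{lem:setup}(4).
\end{proof}

For completeness, we deduce the matrix form of the theorem. We use two classical facts about the Specht modules $S^\lambda$, which are the simple $\C S_n$-modules. First, $S^\lambda \otimes \sgn \cong S^{\lambda'}$, where $\lambda'$ is the transpose of the partition $\lambda$ \cite{James}. Second, $T_n$ acts on $S^\lambda$ as the scalar $\res(\lambda)$, the sum of $j-i$ over the boxes $(i,j)$ of $\lambda$ \cite[Chapter 2]{Kleshchev}. Put $f^\lambda = \dim S^\lambda$.

Let $M(m|m)$ be the superalgebra of matrices $\sm{a & b \\ c & d}$ with $m \times m$ blocks, the diagonal blocks being even and the others odd. Let $Q(m)$ be its subalgebra of matrices $\sm{a & b \\ b & a}$. The subspace $\fsl(m|m) \subseteq M(m|m)$ is defined by $\operatorname{tr} a = \operatorname{tr} d$, and $\sq(m) \subseteq Q(m)$ is defined by $\operatorname{tr} b = 0$.

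\begin{corollary} \label{cor:blocks}
Let $\kk = \C$ and $n \geq 2$. Let $F_n$ be the set of partitions of $n$ with $\lambda = \lambda'$, and let $E_n$ contain one member of each pair $\{\lambda,\lambda'\}$ with $\lambda \neq \lambda'$. There is an isomorphism of superalgebras
\[
\C S_n \cong \bigoplus_{\lambda \in E_n} Q(f^\lambda) \oplus \bigoplus_{\lambda \in F_n} M(\tfrac12 f^\lambda | \tfrac12 f^\lambda)
\]
under which
\[
\g_n = \Big[ \bigoplus_{\lambda \in E_n} \sq(f^\lambda) \oplus \bigoplus_{\lambda \in F_n} \fsl(\tfrac12 f^\lambda | \tfrac12 f^\lambda) \Big] + \C T_n.
\]
The component of $T_n$ is $\res(\lambda)\sm{0 & 1 \\ 1 & 0}$ for $\lambda \in E_n$, and is zero for $\lambda \in F_n$.
\end{corollary}

\begin{proof}
Write $\C S_n = \bigoplus_\lambda B_\lambda$ with $B_\lambda = \End(S^\lambda)$. The even and odd parts of $\C S_n$ are the eigenspaces of the automorphism $\pi \colon \sigma \mapsto \sgn(\sigma)\sigma$, and $\pi(B_\lambda) = B_{\lambda'}$. For $\lambda \in E_n$, the map
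\[
(a + \pi a) + (b - \pi b) \mapsto \sm{a & b \\ b & a}, \qquad a,b \in B_\lambda,
\]
identifies $B_\lambda \oplus B_{\lambda'}$ with $Q(f^\lambda)$. For $\lambda \in F_n$, the Skolem--Noether theorem shows that $\pi$ acts on $B_\lambda$ as conjugation by an operator on $S^\lambda$, which we may rescale to have square $1$. Its two eigenspaces are exchanged by $s_1$, so they have equal dimension, and they identify $B_\lambda$ with $M(\frac12 f^\lambda|\frac12 f^\lambda)$. The components of $T_n$ are as stated, since $T_n$ is odd and $\res(\lambda) = 0$ when $\lambda = \lambda'$. Taking brackets of matrix units gives the standard equalities $\fD(M(m|m)) = \fsl(m|m)$ and $\fD(Q(m)) = \sq(m)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Projecting onto a single summand gives the image of $\g_n$ on each simple supermodule, which is \cite[Theorem 4.2.1]{DK1}.

\subsection{Other Coxeter groups}

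The next result is not needed above. It covers the Weyl groups of types $E_6$, $E_7$, $E_8$, and $D_r$ for $r \geq 5$. Over $\C$, type $D$ is due to Drupieski and Kujawa \cite{DK2}.

\begin{theorem} \label{thm:coxeter}
Let $W$ be a simply-laced Coxeter group whose graph is a finite tree containing a path on four vertices. Grade $R = \kk W$ by making the reflections odd, and let $\g$ be the Lie subsuperalgebra that they generate. Then $\g = \fD(R) + \kk s$ for any reflection $s$. If $W$ is finite and $\kk = \C$, then $s$ may be replaced by the sum of all reflections.
\end{theorem}

\begin{proof}
Let $s_1,s_2,s_3,s_4$ be the first four vertices of a longest path in the graph. They generate a copy of $S_5$ whose transpositions are reflections. Since $s_1$ is a leaf, it commutes with every simple reflection except $s_2$. Also, all reflections of $W$ are conjugate. These properties are all that is used in Lemma~\ref{lem:setup}(1)--(3) and in Section~\ref{subsec:components}, once ``transposition'' is read as ``reflection'' and $t$ ranges over the simple reflections in Proposition~\ref{prop:key}. So it suffices to prove that $\fD(R) \subseteq \g$, and Lemma~\ref{lem:herstein} again gives $[J,R] \subseteq \g$ for $J = ReR$.

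As before, disjoint transpositions in $S_5$ are congruent modulo $J$, so $s_1 \equiv s_4 \equiv s_2$. Suppose that $a \equiv b$ for adjacent vertices $a$ and $b$, and let $c \neq a$ be another neighbor of $b$. Then $c$ commutes with $a$, and hence with $b$ modulo $J$, so $c \equiv bcb = cbc \equiv b$. As the graph is connected, every simple reflection is congruent to $s_1$. Therefore $R = J + \kk + \kk s_1$, and $\fD(R) = [J,R] + \kk[s_1,s_1] \subseteq \g$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AAJZ}
A.~Alahmedi, H.~Alsulami, S.~K. Jain, and E.~Zelmanov, \emph{Finite generation of Lie algebras associated to associative algebras}, arXiv:1404.6942.

\bibitem{BM}
S.~Berman and R.~V. Moody, \emph{Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. \textbf{108} (1992), 323--347.

\bibitem{DK1}
C.~M. Drupieski and J.~R. Kujawa, \emph{The Lie superalgebra of transpositions}, arXiv:2310.01555.

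\bibitem{DK2}
C.~M. Drupieski and J.~R. Kujawa, \emph{Lie superalgebras generated by reflections in Weyl groups of classical type}, arXiv:2509.00945.

\bibitem{Herstein}
I.~N. Herstein, \emph{Topics in ring theory}, University of Chicago Press, 1969.

\bibitem{James}
G.~D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Mathematics, vol.~682, Springer, 1978.

\bibitem{Kleshchev}
A.~Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge Tracts in Mathematics, vol.~163, Cambridge University Press, 2005.

\bibitem{Marin}
I.~Marin, \emph{L'alg\`ebre de Lie des transpositions}, J. Algebra \textbf{310} (2007), 742--774.

\bibitem{MZ}
C.~Mart\'inez and E.~Zelmanov, \emph{Lie superalgebras graded by $P(n)$ and $Q(n)$}, Proc. Natl. Acad. Sci. USA \textbf{100} (2003), 8130--8137.

\bibitem{WN}
WunderNatur, question posted on MathOverflow, August 2022.

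\end{thebibliography}

\end{document}
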